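# Weak-disorder law for the mobility edge of matter waves in anisotropic 3D speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mobility edge of ultracold atoms in a three-dimensional laser speckle is known from self-consistent approximations, numerics and experiments. We study it analytically at weak disorder, without a Born, on-shell or self-consistent approximation. Let $V_R$ be the disorder amplitude, $E_L$ the recoil energy and $P$ the angular distribution of the light. We identify a threshold at $-A\,(V_R^2/E_L)\ln(E_L/|V_R|)$ from the average potential, with $A=2\pi\int P^2$, for both signs of the detuning. Below it, we prove that the spectrum is pure point with exponentially localized states. Above it, we prove that the Ioffe–Regel parameter diverges in the weak-disorder limit. The window between the two statements has vanishing relative width. With the standard criterion that weakly scattered 3D waves diffuse, which we do not prove, this gives the asymptotic law of the mobility edge. For a single Gaussian beam the leading term does not depend on the longitudinal correlation length.

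## 1. Introduction

A wave in a three-dimensional (3D) disordered medium is expected to diffuse above a threshold energy, the mobility edge $E_c$, and to be localized below it [1]. Ultracold atoms in laser speckle allow a quantitative test, because the statistics of the disorder are known. These statistics are unusual. The potential is non-Gaussian and anisotropic, and its correlations decay only as $1/r^2$.

The on-shell self-consistent theory puts $E_c$ above the average potential [2]. Yedjour and van Tiggelen [3] and Piraud, Pezzé and Sanchez-Palencia [4] included the real part of the self energy and found $E_c$ below it, the latter for anisotropic speckles. These approximations are uncontrolled, and transfer-matrix calculations deviate from them substantially [5]. The present reference is the numerical work of Pasek, Orso and Delande [6], confirmed by a recent experiment [7]. It finds that different geometries approximately collapse onto one curve when the geometric mean of the correlation lengths is used. At weak disorder, a law $E_c\propto-V_R^2$ is commonly assumed [8, 9].

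Rigorous results cover other models. Elgart proved localization up to the shifted band edge of the 3D lattice model with independent site energies [10]. Fischer, Leschke and Müller treated Gaussian potentials whose correlations decay faster than $r^{-13}$ in 3D [11]. Absolutely continuous spectrum was recently announced for the lattice model [12]. To our knowledge, localization has not been proved at any energy in a monochromatic 3D speckle. One obstacle is that the potential is analytic, so its values in any ball determine it everywhere.

In this paper, we prove localization up to an explicit threshold and show that scattering is weak just above it. We state the results in Sec. 2 and derive the energy shift in Sec. 3. Localization is proved in Sec. 4 and weak scattering in Sec. 5. Section 6 applies the results to specific geometries. The probabilistic estimates are proved in the appendices.

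We use several known methods: multiscale analysis [13], its radial form [14], Wegner's estimate of resonances [15], and the exponential change of unknown used for singular potentials [16]. The logarithm itself is contained in the Born self energy, which Refs. [3, 4] evaluate numerically. What we add is the control of all other contributions, on all length scales.

## 2. Matter waves in a 3D speckle

### 2.1 Model

Let $k_L$ be the laser wavenumber, $E_L=\hbar^2k_L^2/2m$, and

$$\varepsilon=|V_R|/E_L,\qquad L=\ln(1/\varepsilon),\qquad b=\ln L .$$

We measure lengths in units of $1/(\varepsilon k_L)$. Energies are measured from the average potential, in units of $V_R^2/E_L$. Then

$$H=-\Delta+v,\qquad v(x)=\pm\varepsilon^{-1}\big(|\psi(x)|^2-1\big),\qquad \psi(x)=\int_{S^2}e^{in\cdot x/\varepsilon}\sqrt{P(n)}\,dW(n).$$

Here $W$ is complex Gaussian white noise on the unit sphere and $P$ is a probability density. The upper sign is for blue detuning and the lower sign for red.

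We assume that $P$ is a finite sum of terms $P_i\mathbf 1_{\mathcal C_i}$. Each $\mathcal C_i$ is a closed spherical cap, possibly the whole sphere, on which $P_i$ is Lipschitz and strictly positive. This includes isotropic illumination, Gaussian beams, hard circular apertures and crossed beams of equal polarization. We set

$$A=2\pi\int_{S^2}P(n)^2\,dn .$$

Throughout, $\varepsilon$ is small enough. The constants $C$, and those implied by $\lesssim$, depend only on $P$. We write $B(x,r)$ for a ball, $\|u\|_B$ for the norm of $L^2(B)$, and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$.

### 2.2 Main results

**Theorem 1 (localization).** *There are $C_0,\varepsilon_0>0$ such that the following holds almost surely for $0<\varepsilon<\varepsilon_0$ and either sign. The spectrum of $H$ in*

$$E\le -AL-C_0b^2$$

*is pure point, and each corresponding eigenfunction obeys $\|u\|_{B(x,1)}\le C_u e^{-|x|}$.*

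This range does contain spectrum. A plane wave $\psi=ae^{in\cdot x/\varepsilon}$ with $n\in\operatorname{supp}P$ is approximated on any ball with positive probability. Ergodicity and Weyl's criterion then give the spectrum $[-1/\varepsilon,\infty)$ for blue detuning and $\mathbb R$ for red.

For the other side of the threshold, fix $\chi\in C_c^\infty$ of unit $L^2$ norm and let $f_\rho(x)=\rho^{-3/2}\chi(x/\rho)e^{ik\cdot x}$.

**Theorem 2 (weak scattering).** *For $\varepsilon<\varepsilon_0$, either sign, $b\le|k|\le L$ and $\Gamma>0$,*

$$\limsup_{\rho\to\infty}\ \mathbb E\,\big\|\mathbf 1\big(|H-k^2+AL|>\Gamma\big)f_\rho\big\|^2\le \frac{C}{|k|}+\frac{C|k|\,b}{\Gamma^2}.$$

The left-hand side is the weight of the spectral function at momentum $k$ outside a window of half-width $\Gamma$. The plane wave is thus a quasiparticle of energy $k^2-AL$ and width $\lesssim\sqrt{|k|b}$. The associated mean free path, defined as velocity divided by width, satisfies

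$$l_s\gtrsim\sqrt{|k|/b},\qquad |k|\,l_s\gtrsim b\to\infty. \tag{1}$$

States therefore decay on the unit length for $E+AL\le-C_0b^2$. For $b^2\ll E+AL\le L^2$, waves propagate freely over much larger distances.

## 3. Disorder correlations and energy shift

### 3.1 Power spectrum

We have $\mathbb E\,v(x)v(0)=\int e^{ip\cdot x}\nu(dp)$, where $\nu$ is the image of $\varepsilon^{-2}P(n)P(n')\,dn\,dn'$ under $p=(n-n')/\varepsilon$. The image of $dn\,dn'$ under $q=n-n'$ is $2\pi\,d^3q/|q|$ on $|q|\le2$. Hence

$$\nu(dp)\le C\,\mathbf 1_{|p|\le 2/\varepsilon}\,\frac{d^3p}{|p|}. \tag{2}$$

We use two standard properties of Gaussian polynomials [17].

- **(G1)** If $X$ has degree at most 4, then $\|X\|_q\le Cq^2\|X\|_2$ for $q\ge2$.
- **(G2)** A centred Hermitian form can be written $X=\sum\lambda_i(|z_i|^2-1)$, with independent standard complex Gaussians $z_i$. It satisfies $\mathbb Ee^{tX}\le e^{t^2\|X\|_2^2}$ when $|t|\max|\lambda_i|\le1/2$.

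### 3.2 Energy renormalization

Let $\mu=L^5$ and $b\le M^2\le L$, and define

$$Y=(M^2-\Delta)^{-1}v=Y_<+Y_>,\qquad F=\nabla Y_< ,$$

where $Y_<$ contains the Fourier components with $|p|\le\mu$. These fields are stationary and band-limited, hence smooth. Equation (2) gives

$$\|Y\|_2\lesssim M^{-1},\quad \|\nabla Y\|_2\lesssim\sqrt L,\quad \|F\|_2\lesssim\sqrt b,\quad \|Y_>\|_2\lesssim\mu^{-1}. \tag{3}$$

The energy shift is $c=\mathbb E|\nabla Y_>|^2$. With $d=|n-n'|$,

$$c=\int_{|p|>\mu}\frac{p^2\,\nu(dp)}{(M^2+p^2)^2}=\iint_{d>\varepsilon\mu}\frac{P(n)P(n')}{d^2}\,dn\,dn'+O(M^2/\mu^2).$$

Write $2PP'=P^2+P'^2-(P-P')^2$. The integral of $(P-P')^2/d^2$ is finite. Indeed, $P$ is Lipschitz away from the cap boundaries, and only an area $O(d)$ lies within distance $d$ of them. At fixed $n$, the area element is $2\pi d\,\mathrm dd$. Therefore

$$c=A\ln\frac{2}{\varepsilon\mu}+O(1)=AL-5Ab+O(1). \tag{4}$$

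The remaining high-frequency term is $T=|\nabla Y|^2-|F|^2-c$. It has zero mean, because $F$ and $\nabla Y_>$ have disjoint spectra. It is not small, but it oscillates rapidly. Let $\langle p\rangle=(1+p^2)^{1/2}$.

**Lemma 1.** *Let $\mathcal T$ be a centred stationary field, bilinear in $v$, whose Fourier multiplier is bounded by $\mathbf 1_{\max(|p|,|q|)>\mu}/(\langle p\rangle\langle q\rangle)$. Then $Z=(1-\Delta)^{-1}\mathcal T$ obeys $\|Z\|_2+\|\nabla Z\|_2\lesssim\sqrt b/\mu$.*

The proof is in Appendix A.1. The lemma applies to $S=(1-\Delta)^{-1}T$.

### 3.3 Effective potential

In this subsection and in Sec. 4 we take $M^2=b$. Let $\Phi=(MY_<,F)\in\mathbb R^4$ and $R_0=\lceil1/\varepsilon\rceil$.

**Lemma 2.** *With probability at least $1-C\varepsilon^{5000}$, we have $|\nabla\Phi|\le L^8$ on $B(0,2R_0)$, and*

$$H\ge-c-b-|\Phi(x)|^2 \tag{5}$$

*as quadratic forms on $H^1_0(B(0,2R_0))$.*

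*Proof.* Let $X$ be a stationary field of degree at most 4 in $W$, with frequencies $|p|\le4/\varepsilon$. Sobolev's inequality on balls of radius $\varepsilon$ and (G1) give, for $q\ge4$,

$$\Big\|\sup_{B(0,2R_0)}|X|\Big\|_q\lesssim (R_0/\varepsilon)^{3/q}q^2\|X\|_2 .$$

Take $q=5000L$. By Markov's inequality, $\sup|X|\lesssim L^2\|X\|_2$ except with probability $\varepsilon^{5000}$. Using (3) and Lemma 1, we obtain

$$|\nabla Y|\lesssim L^{5/2},\qquad |S|+|\nabla S|+M^2|Y_>|\lesssim bL^{-3},\qquad|\nabla\Phi|\lesssim L^7\sqrt b .$$

For real $\Theta$, expanding $\int|\nabla u+u\nabla\Theta|^2\ge0$ gives $-\Delta\ge\Delta\Theta-|\nabla\Theta|^2$. Choose $\Theta=Y-S$. Since $\Delta Y=M^2Y-v$ and $\Delta S=S-T$,

$$v+\Delta\Theta-|\nabla\Theta|^2=-c+M^2Y_<-|F|^2+\big[M^2Y_>-S+2\nabla Y\cdot\nabla S-|\nabla S|^2\big].$$

The bracket is uniformly $o(1)$, and $M^2Y_<\ge-b/4-M^2Y_<^2$. This proves (5). ∎

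Large values of $\Phi$ are sparse, as shown in Appendix A.2.

**Lemma 3.** *Let $R'=\lceil L^5\rceil$ and $K=\lceil L\rceil$. There is $C_1$ such that the following holds with probability at least $1-C\varepsilon^{5000}$. For every $x\in\mathbb Z^3\cap B(0,R_0)$, the set*

$$\{|y-x|:\ y\in B(x,R'),\ |\Phi(y)|>C_1b+1\}$$

*is covered by $K$ intervals of length 2.*

We now set

$$E_0=-c-b-(C_1b+1)^2-33 .$$

By (4), $-AL-C_0b^2\le E_0<0$ for a suitable $C_0$. We prove localization for all $E\le E_0$.

## 4. Strong localization

### 4.1 Decay across a ball

Unless they are used to bound the potential, balls have centres in $\mathbb Z^3$ and integer radii. We call $B=B(x,R)$ *$(E,m)$-good* if every $u\in H^2(B)$ satisfies

$$\|u\|_{B(x,1)}\le e^{-mR}\|u\|_B+e^{R}\|(H-E)u\|_B , \tag{6}$$

and *$(E,m)$-bad* otherwise. We only use $2\le m\le3$ and large radii. The definition has two properties.

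**(i)** An $(E,m)$-good ball remains $(E,m-1/R)$-good if $v$ is changed by at most $e^{-R^2}$. This follows directly from (6).

**(ii)** If $H-E\ge33$ on $H_0^1(B(x,h))$, then $B(x,h)$ is $(E,3)$-good.

*Proof of (ii).* Put $f=(H-E)u$ and $\phi=e^{-4|y-x|}-e^{-4h}$. Then

$$\langle\phi u,(H-E)\phi u\rangle=\operatorname{Re}\langle\phi^2u,f\rangle+\int|\nabla\phi|^2|u|^2 .$$

Since $|\nabla\phi|^2\le32\phi^2+32e^{-8h}$, we get $\|\phi u\|\le\|f\|+6e^{-4h}\|u\|$. Finally, $\phi\ge e^{-5}$ on $B(x,1)$. ∎

**Lemma 4 (change of scale).** *Let $E\le0$, $h$ large, $R\ge2h$, $D\ge h$ and $\Lambda\ge1\ge\eta$. Assume that:*

1. *$|v|\le\Lambda$ on $B(x,R)$, and the Dirichlet operators on $B(x,r)$, $r\le R$, have no spectrum within $\eta$ of $E$;*
2. *$\ln(R^2\Lambda/\eta)\le h^{3/4}$;*
3. *the distances $|y-x|$ of the $(E,m)$-bad balls $B(y,h)\subset B(x,R)$ are covered by $J$ intervals of length $D$.*

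*Then $B(x,R)$ is $(E,m')$-good, with $m'=m-C\,[h^{-1/4}+(J+1)D/R]$.*

*Proof.* Put $f=(H-E)u$, $r_i=i(h+3)$ and $a_i=\|u\|_{B(x,r_i)}$. Consider $i\ge1$ with $r_{i+1}\le R$.

Let $\zeta$ be a smooth cutoff equal to 1 on $B(x,r_i)$ and to 0 outside $B(x,r_i+1)$. Apply the Dirichlet resolvent of $B(x,r_i+2)$ to

$$(H-E)\zeta u=\zeta f-2\nabla\zeta\cdot\nabla u-u\Delta\zeta .$$

We bound $\nabla u$ by the interior (Caccioppoli) estimate, using $E-v\le\Lambda$. This gives

$$a_i\le C\Lambda\eta^{-1}\big(\|u\|_{\mathcal S_i}+\|f\|\big),\qquad \mathcal S_i=\{r_i-1<|y-x|<r_i+2\}.$$

Suppose that no bad ball has its centre at a distance in $[r_i-2,r_i+3]$. Cover $\mathcal S_i$ by $O(R^2)$ unit balls with lattice centres, and use (6) for each centre. Then

$$a_i\le Qe^{-mh}a_{i+1}+Qe^h\|f\|,\qquad Q=CR^2\Lambda/\eta .$$

This step is available for at least $R/(h+3)-C(J+1)D/h$ indices. For the other indices we use $a_i\le a_{i+1}$. Since $\ln Q\le2h^{3/4}$, iteration gives $a_1\le e^{-m'R}\|u\|_{B(x,R)}+2Qe^h\|f\|$. Also $2Qe^h\le e^R$. ∎

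### 4.2 Resonances and distant regions

The next two lemmas replace the assumption of independent site energies. They are proved in Appendix B, and hold for every integer $R\ge R_0$.

Let $\eta_R=e^{-(\ln R)^2}$. Let $\Sigma_R(v)$ be the union of the Dirichlet spectra of all balls contained in $B(0,R)$.

**Lemma 5 (resonances).** *Let $v,v'$ be independent copies of the speckle. With probability at least $1-R^{-5000}$, both are bounded by $R^8$ on $B(0,R)$, and no $E\le0$ lies within $\eta_R$ of both $\Sigma_R(v)$ and $\Sigma_R(v')$.*

**Lemma 6 (decoupling).** *Let $x_1,\dots,x_I$, with $I\le120$, have mutual distances at least $R^{22}$. Let $\mathcal U$ be an open set of $I$-tuples of continuous functions on $\overline{B(0,R)}$. Let $\mathcal U^+$ be its $e^{-R^2}$-neighbourhood in the supremum norm. Then*

$$\mathbb P\big[(v(x_i+\cdot))_i\in\mathcal U\big]\le2\,\mathbb P^{\otimes I}[\mathcal U^+]^{1/2}+e^{-R},$$

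*where $\mathbb P^{\otimes I}$ is the law of $I$ independent speckles.*

### 4.3 Induction on scales

Set $R_{j+1}=R_j^{24}$, $m_0=2.9$ and $m_{j+1}=m_j-C_2R_j^{-1/4}$, with $C_2$ large. For small $\varepsilon$, all $m_j$ exceed $2.5$.

Let $p_j$ be the probability that, for some $E\le E_0$, the ball $B(0,R_j)$ is $(E,m_j)$-bad for both of two independent speckles. This event is open in the supremum norm, hence measurable. We claim that

$$p_j\le R_j^{-4000}. \tag{7}$$

*Initial scale.* Suppose that Lemmas 2 and 3 hold for both copies, and that Lemma 5 holds with $R=R_0$. Given $E\le E_0$, choose a copy for which $E$ is not within $\eta_{R_0}$ of $\Sigma_{R_0}$.

Let $h=\lceil L^3\rceil$. By (5) and (ii), a ball of radius $h$ in $B(0,R_0)$ is $(E,3)$-good unless it contains a point where $|\Phi|>C_1b+1$. By Lemma 3, Lemma 4 therefore applies to each $B(x,R')\subset B(0,R_0)$, with $J=K$ and $D=3h$. Its second condition holds because $\ln(R'^2R_0^8/\eta_{R_0})=O(L^2)$. Since $KD/R'=O(1/L)$, all these balls are $(E,3-o(1))$-good.

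A second application of Lemma 4, with $h=D=R'$ and $J=0$, shows that $B(0,R_0)$ is $(E,m_0)$-good. Thus $p_0\le C\varepsilon^{5000}\le R_0^{-4000}$.

*Inductive step.* Consider the following event for one speckle. For some $E\le E_0$, the ball $B(0,R_{j+1})$ contains 120 balls of radius $R_j$ that are all $(E,m_j-1/R_j)$-bad, with centres mutually at least $R_j^{22}$ apart.

Apply Lemma 6 and (i), and group the 120 independent copies into 60 pairs. The probability of the event is at most

$$(CR_{j+1}^3)^{120}\big(2p_j^{30}+e^{-R_j}\big)\lesssim R_j^{8640-120000}\ll R_{j+1}^{-4000}.$$

Outside this event, at each energy the bad centres lie in at most 119 balls of radius $R_j^{22}$.

Exclude this event for both copies, and use Lemma 5 with $R=R_{j+1}$. For every $E\le E_0$, Lemma 4 then applies to at least one copy, with $h=R_j$, $J=119$ and $D=2R_j^{22}$. For that copy $B(0,R_{j+1})$ is $(E,m_{j+1})$-good. This proves (7).

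### 4.4 Proof of Theorem 1

Almost surely $|v(x)|=O(\ln|x|)$, so $H$ is essentially self-adjoint on $C_c^\infty$. The Feynman–Kac formula [18] and Jensen's inequality give

$$\mathbb E\,e^{-tH}(x,x)\le(4\pi t)^{-3/2}\,\mathbb Ee^{-tv(0)}<\infty\qquad(0<t<\varepsilon).$$

Hence $\langle x\rangle^{-2}\mathbf 1(H\le0)\langle x\rangle^{-2}$ is almost surely trace class. The generalized eigenfunction expansion [19] then provides, for spectrally almost every $E\le0$, a nonzero solution of $Hu=Eu$ with $\langle x\rangle^{-2}u\in L^2$. It suffices to show that every such solution with $E\le E_0$ decays as stated.

Let $\rho_j=R_j^{22}$. Consider the event that, for some $E\le E_0$ and some lattice point with $\rho_j\le|x|\le10\rho_{j+1}$, both $B(0,R_j)$ and $B(x,R_j)$ are $(E,2)$-bad. By Lemma 6, (i) and (7), its probability is at most

$$CR_j^{1584}\big(2R_j^{-2000}+e^{-R_j}\big).$$

This is summable. Almost surely, the event therefore occurs for finitely many $j$ only.

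The solution $u$ is analytic, so $\|u\|_{B(0,1)}>0$. It grows at most polynomially, so (6) shows that $B(0,R_j)$ is $(E,2)$-bad for all large $j$. All balls $B(y,R_j)$ with $\rho_j\le|y|\le10\rho_{j+1}$ are then good, and

$$\|u\|_{B(y,1)}\le CR_j^{3/2}e^{-2R_j}\max_{|y'-y|\le R_j+1}\|u\|_{B(y',1)} .$$

For $5\rho_j\le|x|\le5\rho_{j+1}$, we can iterate this inequality $\lfloor4|x|/(5(R_j+1))\rfloor$ times without leaving the annulus. It follows that $\|u\|_{B(x,1)}\le e^{-(8/5-o(1))|x|}$. ∎

## 5. Scattering above the threshold

We prove Theorem 2 by dressing the plane wave. Take $M^2=|k|$ and $\mathcal D=-\Delta-2ik\cdot\nabla$, whose symbol is $\delta(p)=p^2+2k\cdot p$. Direct differentiation gives

$$(H-k^2+c)\,e^{ik\cdot x-Y}w=e^{ik\cdot x-Y}\mathcal Rw,$$

$$\mathcal Rw=\mathcal Dw+2\nabla Y\cdot\nabla w+(G-|F|^2-T')w,$$

where

$$G=M^2Y_<+2ik\cdot F,\qquad T'=T-M^2Y_>-2ik\cdot\nabla Y_> .$$

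By (3) and (G1), $\|G\|_2\lesssim|k|\sqrt b$ and $\|T'\|_2\lesssim L^{3/2}$.

*Low frequencies.* Let $U=-(\mathcal D+iM^2)^{-1}G$. The multiplier of $G$ is $1-\delta(p)/(M^2+p^2)$ on $|p|\le\mu$. That of $U$ is therefore bounded by

$$|\delta(p)+iM^2|^{-1}+(M^2+p^2)^{-1}.$$

For $|p|\le4|k|$, the integral of $|\delta+iM^2|^{-2}$ over the direction of $p$ is at most $\pi^2/(|k||p|M^2)$. For $|p|>4|k|$, we have $\delta\ge p^2/2$. With (2), this yields

$$\|U\|_2\lesssim|k|^{-1/2},\qquad\|\nabla U\|_2\lesssim|k|^{1/2}.$$

The same bounds show that the multiplier of $\nabla U$ is at most $CL/\langle p\rangle$.

*High frequencies.* The field $T''=2\nabla Y_>\cdot\nabla U$ has zero mean, since its factors have disjoint spectra. Define

$$Z'=(1-\Delta)^{-1}T',\qquad Z''=-(1-\Delta)^{-1}T'' .$$

Lemma 1 and (2) show that $Z'$, $Z''$ and their gradients have norms $\lesssim L^{-4}\sqrt b$.

*The residual.* Take $w=(1+U)(1+Z')+Z''$. We have

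$$\mathcal R(1+U)=-iM^2U+GU+2F\cdot\nabla U-|F|^2(1+U)+T''-T'(1+U).$$

The last two terms are cancelled in $\mathcal Rw$ by $-(1+U)\Delta Z'-\Delta Z''$. Every further term is one of $Z',Z'',\nabla Z',\nabla Z''$ multiplied by a factor with moments $O(L^{3/2})$, and so is $o(1)$. Hölder's inequality and (G1) give

$$\|\mathcal Rw\|_4\lesssim\sqrt{|k|}+\sqrt{|k|b}+b\lesssim\sqrt{|k|b}.$$

Since $\|Y\|_2\lesssim|k|^{-1/2}$ is small, (G2) bounds every fixed moment of $e^{\pm Y}$. Thus $\varphi=e^{-Y}w$ satisfies

$$\|\varphi-1\|_2\lesssim|k|^{-1/2},\qquad\|(H-k^2+AL)e^{ik\cdot x}\varphi\|_2\lesssim\sqrt{|k|b},$$

where we used $|c-AL|\lesssim b$.

Put $u_\rho=f_\rho\varphi\in C_c^\infty$. The spectral theorem gives

$$\|\mathbf 1(|H-k^2+AL|>\Gamma)f_\rho\|\le\|f_\rho-u_\rho\|+\Gamma^{-1}\|(H-k^2+AL)u_\rho\| .$$

Square and average, using stationarity. The terms containing derivatives of $\chi$ vanish as $\rho\to\infty$. This proves Theorem 2. ∎

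## 6. The 3D mobility edge

### 6.1 Asymptotic law

Define $E_c$ as the upper end of the low-energy range in which the spectrum is almost surely pure point. Theorem 1 proves that $E_c\ge-AL-C_0b^2$.

At $E=-AL+b^2$, Eq. (1) gives $|k|l_s\to\infty$. The Ioffe–Regel criterion [1, 20] then places this energy in the diffusive phase. **This last inference is the standard physical criterion and is not proved here.** With it, in physical units,

$$\boxed{\,E_c=-A\,\frac{V_R^2}{E_L}\left[\ln\frac{E_L}{|V_R|}+O\!\left(\Big(\ln\ln\frac{E_L}{|V_R|}\Big)^2\right)\right]} \tag{8}$$

The lower bound contained in (8) is unconditional. The statements below about the actual value of $E_c$ use both bounds.

The logarithm rules out a purely quadratic law as $V_R\to0$. The leading term is also the same for blue and red detuning, so their difference [5] is subleading in this limit.

### 6.2 Isotropic disorder

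For $P=1/4\pi$ we have $A=1/2$. With $E_\sigma=\hbar^2k_L^2/m$,

$$E_c\simeq-\frac{V_R^2}{E_\sigma}\ln\frac{E_\sigma}{|V_R|}.$$

### 6.3 Anisotropic disorder

A uniform aperture of half-angle $\theta_0$ gives $A=1/(1-\cos\theta_0)$. Splitting the same total intensity equally between two identical beams with disjoint apertures halves $A$.

For a Gaussian beam, take $P=\kappa e^{\kappa n_z}/(4\pi\sinh\kappa)$. Then $A=(\kappa/2)\coth\kappa$. For $\kappa\gg1$, the paraxial correlation function is

$$\frac{V_R^2}{1+4z^2/\sigma_\parallel^2}\exp\left[-\frac{r_\perp^2/\sigma_\perp^2}{1+4z^2/\sigma_\parallel^2}\right],\qquad\sigma_\perp=\frac{\sqrt\kappa}{k_L},\quad\sigma_\parallel=\frac{2\kappa}{k_L}.$$

This is the single speckle of Ref. [4]. With $E_{\sigma_\perp}=\hbar^2/m\sigma_\perp^2$, we have $A/E_L=\coth\kappa/E_{\sigma_\perp}$. Up to a factor exponentially close to 1 in $\kappa$,

$$E_c\simeq-\frac{V_R^2}{E_{\sigma_\perp}}\ln\frac{E_{\sigma_\perp}}{|V_R|}\qquad(V_R\to0\text{ at fixed }\kappa). \tag{9}$$

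The leading term involves only the transverse correlation length. Scaling with the geometric mean $(\sigma_\perp^2\sigma_\parallel)^{1/3}$ would instead give a coefficient proportional to $\sigma_\perp^2(\sigma_\parallel/\sigma_\perp)^{2/3}$. The approximate collapse of Ref. [6] thus cannot extend to $V_R\to0$, where it was expected to be most accurate. The averaging argument given there treats the speckle grains as independent, whereas the logarithm comes from their $1/r^2$ correlations. This does not conflict with the data of Refs. [6, 7], which were obtained where $L$ is of order one.

## 7. Conclusions

We have proved Anderson localization in monochromatic 3D speckles, for both detunings and general illumination, up to an energy with an explicit leading term. We have also proved that scattering is weak immediately above that energy. Together with the Ioffe–Regel criterion, the two results give the law (8), in which the geometry enters only through the effective solid angle $1/\int P^2$. They show that the disorder-induced shift emphasized in Refs. [3, 4] is the dominant contribution to the threshold at weak disorder.

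Two limitations remain. The existence of extended states in a speckle is not proved. The constants are not optimized, so the theorems give no numerical bound at the disorder strengths of current experiments.

## Appendix A. Fluctuations of the effective potential

### A.1 Proof of Lemma 1

The field $v$ is a Wick-ordered form in $W,\overline W$ with kernel $\pm\varepsilon^{-1}e^{i(n-n')\cdot x/\varepsilon}$. By Wick's theorem, $\mathcal T$ is the orthogonal sum of a quartic term and a quadratic term. The latter comes from a single contraction.

Let $g(p)=1/(|p|\langle p\rangle^2)$. By (2), the quartic term contributes to $\|Z\|_2^2+\|\nabla Z\|_2^2$ at most

$$C\int_{|p|>\mu}d^3p\;g(p)\int\frac{g(q)\,d^3q}{\langle p+q\rangle^2}.$$

In the inner integral, the region $|q|\le|p|/2$ gives $O(\ln|p|/p^2)$ and its complement gives $O(1/p^2)$. The total is $O(\ln\mu/\mu^2)$.

By Cauchy–Schwarz, the kernel of the quadratic term is bounded by

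$$\frac{2}{\varepsilon^2}\int\frac{P(n'')\,dn''}{\langle(n-n'')/\varepsilon\rangle\,\langle(n''-n')/\varepsilon\rangle}\le C\sup_n\int\frac{dn''}{\varepsilon^2+|n-n''|^2}\le CL .$$

Its spectral measure is therefore at most $C\varepsilon^2L^2\nu$. Its contribution is $O(\varepsilon^2L^3)$, which is negligible. ∎

### A.2 Proof of Lemma 3

Take points $y_1,\dots,y_K$ with $|y_i-y_j|\ge|i-j|$, and put $\theta=C_1b$. If $|\Phi(y_i)|\ge\theta$ for all $i$, then

$$X=\sum_i s_i\Phi_{a_i}(y_i)\ge K\theta/2$$

for one of the $8^K$ choices of signs $s_i$ and components $a_i$.

Each component of $\Phi$ has spectral density at most $Cg(p)e^{-|p|/\mu}$. The Fourier transform of this majorant is $O(b)$ at the origin. At distance $r$ it equals

$$\frac{4\pi C}{r}\int_0^\infty\frac{\sin(pr)\,e^{-p/\mu}}{1+p^2}\,dp=O(r^{-2}),$$

by one integration by parts. Grouping the terms of $X$ by component gives $\|X\|_2^2\le C_3Kb$.

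The kernel of $X$ is bounded by $K/\varepsilon$ and supported in $|n-n'|\le\varepsilon\mu$. Schur's test gives $\max|\lambda_i|\lesssim K\varepsilon\mu^2=o(1)$. We may thus use (G2) with $t=C_1/(4C_3)$, which yields

$$\mathbb P[X\ge K\theta/2]\le L^{-KC_1^2/(16C_3)}.$$

A grid of spacing $L^{-9}$ has $O(L^{42})$ points in $B(x,R'+1)$. Points whose distances to $x$ are mutually 1-separated can be ordered so that $|y_i-y_j|\ge|i-j|$. Take $C_1$ large and sum over $x$ and over $K$-tuples of grid points. Except with probability $\varepsilon^{-4}L^{-L}$, no such ball contains $K$ grid points with 1-separated distances to $x$ and $|\Phi|\ge\theta$.

The distances of the grid points with $|\Phi|\ge\theta$ are then covered by $K$ intervals of length 1. The gradient bound of Lemma 2 extends this to all points with $|\Phi|>\theta+1$, with intervals of length 2. ∎

## Appendix B. Reduction to finitely many optical modes

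### B.1 Truncation

Let $R\ge R_0$ and $N=R^3$. Let $(f_a)$ be an orthonormal basis, in $L^2(P\,dn)$, of the polynomials on $S^2$ of degree at most $N$. Their number is $d_N=(N+1)^2$. Around a centre $x$, define

$$z_a(x)=\int f_a\,e^{in\cdot x/\varepsilon}\sqrt P\,dW,\qquad e_a(y)=\int\overline{f_a}\,e^{in\cdot y/\varepsilon}P\,dn,$$

$$\psi^N(x+y)=\sum_az_a(x)\,e_a(y).$$

At fixed $x$, the $z_a$ are independent standard complex Gaussians.

Expand $e^{in\cdot y/\varepsilon}$ in powers of $y$. The terms of degree at most $N$ do not contribute to $\psi-\psi^N$. Since $|y|/\varepsilon\le2R^2$ on $B(0,2R)$,

$$\mathbb E\sup_{B(x,2R)}|\psi-\psi^N|\le\sum_{l>N}\frac{(6R^2)^l}{l!}\le e^{-3R^3}.$$

Moreover $\frac12\le\sum_a|e_a(y)|^2\le1$ on $B(0,2R)$.

The variable $s=\sum|z_a|^2$ has a Gamma law of shape $d_N$. Its density is at most 1, and it exceeds $s_*=4R^6\ge2d_N$ with probability at most $(2/e)^{d_N}$. Let $v^N$ be the potential built from $\psi^N$. Except with probability $e^{-R^3}$,

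$$s\le s_*,\qquad|v-v^N|\le\tfrac12e^{-R^2},\qquad|v|\le R^8\qquad\text{on }B(x,2R). \tag{10}$$

### B.2 Proof of Lemma 6

We use Videnskii's inequality [21]. On an arc of fixed length less than $2\pi$, a trigonometric polynomial $t$ of degree $N$ obeys $\sup|t'|\le CN^2\sup|t|$.

Every point of a cap $\mathcal C_i$ is the end of two great-circle arcs of fixed length, contained in the cap and meeting at a fixed angle. A polynomial $f$ of degree $N$ therefore obeys $\sup_{\mathcal C_i}|\nabla f|\le CN^2\sup_{\mathcal C_i}|f|$. In particular, $|f|$ exceeds half its maximum on an area $\gtrsim N^{-4}$. If $f$ has unit norm in $L^2(P\,dn)$, it follows that $|f|\lesssim N^2$ and $|\nabla f|\lesssim N^4$ on each cap.

For two such polynomials, $P_if\overline{f'}$ has supremum and Lipschitz norms $O(N^6)$. Use polar coordinates with axis $x-x'$, and integrate by parts in the cosine of the polar angle. Each meridian meets a cap in at most two arcs, so

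$$\Big|\int Pf\overline{f'}\,e^{in\cdot(x-x')/\varepsilon}dn\Big|\lesssim\frac{N^6\varepsilon}{|x-x'|}\le R^{-4}\qquad\text{for }|x-x'|\ge R^{22}.$$

The complex Gaussian vector $(z_a(x_i))_{a,i}$ thus has covariance $1+\mathsf B$, with $\operatorname{tr}\mathsf B^2\lesssim d_NR^{-8}=o(1)$. Its density relative to independent variables has squared $L^2$ norm $\det(1-\mathsf B^2)^{-1}\le2$.

By Cauchy–Schwarz, any event for the truncated potentials has probability at most $\sqrt2$ times the square root of its probability under independence. Use (10) once to pass from $v$ to $v^N$, and once to return for the independent copies. This proves the lemma. ∎

### B.3 Proof of Lemma 5

Write $\eta=\eta_R$. We first show that, for fixed $E\le1/2$ and a fixed ball $B\subset B(0,R)$,

$$\mathbb P\big[\operatorname{dist}(E,\operatorname{spec}H_B)\le2\eta\big]\le R^C\sqrt\eta , \tag{11}$$

where $H_B$ is the Dirichlet operator.

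By (10), we may replace $v$ by $v^N$, centred at 0, and $2\eta$ by $3\eta$. We may also assume $s\le s_*$. Write $\psi^N=\sqrt s\,\hat\psi$, where $\hat\psi$ is independent of $s$ and $|\hat\psi|\le1$.

At fixed $\hat\psi$, the eigenvalues $E_i(s)$ are monotone and piecewise analytic. With normalized eigenfunctions $u_i$,

$$|E_i'(s)|=\varepsilon^{-1}\int|\hat\psi|^2|u_i|^2 .$$

Since $v^N\ge-R^8$ for $s\le s_*$, at most $R^C$ of these eigenvalues ever fall below 1. We bound their slope whenever $E_i\le1$.

*Red detuning.* Here $s|E_i'|=\|\nabla u_i\|^2+\varepsilon^{-1}-E_i\ge1$. Hence $|E_i'|\ge1/s_*$.

*Blue detuning.* Here $\|\nabla u_i\|^2\le2/\varepsilon$. Cover $B$ by disjoint cubes $\mathcal Q$ of side $\varepsilon$, and extend $u_i$ by zero.

At each point, $\mathbb P[|\psi^N|^2<\sqrt\eta]\le2\sqrt\eta$. By Markov's inequality, except with probability $R^C\sqrt\eta$, each cube contains a set $\mathcal Q'$ of at least half its volume on which

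$$|\hat\psi|^2\ge\sqrt\eta/s_* .$$

This condition involves only $\hat\psi$. Poincaré's inequality gives

$$\int_{\mathcal Q}|u_i|^2\le4\int_{\mathcal Q'}|u_i|^2+C\varepsilon^2\int_{\mathcal Q}|\nabla u_i|^2 .$$

Summing over the cubes shows that at least $1/8$ of the mass of $u_i$ lies in the sets $\mathcal Q'$. Hence $|E_i'|\ge\sqrt\eta/(8s_*)$.

In both cases, the set of $s\le s_*$ with $|E_i(s)-E|\le3\eta$ has length at most $48s_*\sqrt\eta$. The density of $s$ is at most 1, so (11) follows.

Finally, condition on $v'$ with $|v'|\le R^8$ on $B(0,R)$. The set $\Sigma_R(v')$ has at most $R^C$ points below $1/2$, and $B(0,R)$ contains $O(R^4)$ balls. Apply (11) to each point and each ball. The total probability is at most $R^Ce^{-(\ln R)^2/2}\le R^{-5000}$. ∎
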